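\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}

\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\Abf{{\mathbf A}}
\def\Pbf{{\mathbf P}}
\def\Sbf{{\mathbf S}}
\def\Acal{{\mathcal A}}
\def\Fcal{{\mathcal F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Petsche's Criterion for Weak Convergence]{An Elementary Proof of Petsche's Criterion for Weak Convergence on Berkovich Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Petsche's criterion for weak convergence of unit Borel measures on the Berkovich projective space $\Pbf^N_K$, and of his non-archimedean analogue of Weyl's equidistribution theorem.  Both start from the definitions and rest on one inequality of Korovkin type, whose proof requires only Tychonoff's theorem.  For the second result, an induction on the number of terms of a polynomial replaces Laurent's theorem, and the residue characteristic may be arbitrary.
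\end{abstract}

\maketitle

\section{Introduction}

\subsection{}  Let $K$ be a complete, nontrivially valued non-archimedean field, and let $\Pbf^N_K$ be the Berkovich projective space of dimension $N\geq1$ over $K$.  Weak convergence $\mu_\alpha\to\mu$ of unit Borel measures on this space means that $\int\varphi\,d\mu_\alpha\to\int\varphi\,d\mu$ for every continuous $\varphi:\Pbf^N_K\to\RR$.  Each nonzero homogeneous polynomial $f\in K[X_0,\dots,X_N]$ supplies one such function $\lambda_f$, whose value at a classical point is
\begin{equation*}
\lambda_f(x_0:\dots:x_N)=\frac{|f(x_0,\dots,x_N)|}{\max_i|x_i|^{\deg(f)}}.
\end{equation*}
Call $f$ normalized if the largest absolute value of its coefficients is $1$.  The main theorem of Petsche's paper \cite{Petsche} (Thm.~5 there) says that no other test functions are needed.

\begin{thm}[Petsche]\label{Criterion}
A net $\langle\mu_\alpha\rangle$ of unit Borel measures on $\Pbf^N_K$ converges weakly to a unit Borel measure $\mu$ if and only if $\int\lambda_f\,d\mu_\alpha\to\int\lambda_f\,d\mu$ for every normalized homogeneous polynomial $f$.
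\end{thm}

His principal application (\cite{Petsche} Thm.~1) is the residue characteristic zero case of the following analogue of Weyl's theorem.  Here $\gamma$ is the Gauss point, and a tilde denotes reduction to the residue field $\tilde K$.

\begin{thm}\label{Weyl}
Let $a_1,\dots,a_N\in K$ have absolute value $1$, and put $a^n=(1:a_1^n:\dots:a_N^n)\in\Pbf^N_K$.  The multisets $Z_\ell=\{a,a^2,\dots,a^\ell\}$ are $\delta_\gamma$-equidistributed as $\ell\to+\infty$ if and only if $\tilde a$ is non-degenerate, that is, $\tilde a_1,\dots,\tilde a_N$ are multiplicatively independent in $\tilde K^\times$.
\end{thm}

In \cite{Petsche}, the proof of Theorem~\ref{Criterion} passes through a compactness argument with subnets in affine space, a closed-relation test for a quotient to be Hausdorff, and the Stone-Weierstrass theorem.  Theorem~\ref{Weyl} is then deduced from Theorem~\ref{Criterion} and from Laurent's theorem \cite{Laurent}, the Mordell-Lang conjecture for $\GG_m^N$.

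We derive both theorems from the inequality $(\ref{Key})$ below.  Averaging it against a binomial distribution gives Theorem~\ref{Criterion}.  Evaluating it at the Gauss point reduces Theorem~\ref{Weyl} to a statement on power sums which is proved in one paragraph.  For Theorem~\ref{Criterion} the gain is one of length and prerequisites, and the outline (compactness, then uniform approximation) remains Petsche's.  For Theorem~\ref{Weyl} the gain is larger, since neither Laurent's theorem nor Theorem~\ref{Criterion} is used.  The techniques are not new, and their sources are given after the proofs in which they appear.

\medskip

The plan is as follows:
\begin{itemize}
	\item $\S$~\ref{SpaceSect} recalls the definition of $\Pbf^N_K$ and proves the inequality.
	\item $\S$~\ref{CriterionSect} proves Theorem~\ref{Criterion}.
	\item $\S$~\ref{GaussSect} and $\S$~\ref{WeylSect}, which do not depend on $\S$~\ref{CriterionSect}, prove Theorem~\ref{Weyl}.
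\end{itemize}

\subsection{}  We abbreviate $K[X_0,\dots,X_N]$ to $K[X]$, write $H(f)$ for the largest absolute value of a coefficient of $f$, and let $\Fcal$ be the set of homogeneous $f\in K[X]$ with $H(f)=1$.  Every nonzero homogeneous polynomial is a scalar multiple of a member of $\Fcal$.  Unit Borel measures are positive of mass $1$; they are not assumed regular.  A net $\langle Z_\alpha\rangle$ of nonempty finite multisets is $\mu$-equidistributed if the averages $|Z_\alpha|^{-1}\sum_{z\in Z_\alpha}\delta_z$ of Dirac measures tend weakly to $\mu$, all counts being made with multiplicity.

\section{An Inequality on Berkovich Projective Space}\label{SpaceSect}

\subsection{}  A point $\zeta$ of the Berkovich affine space $\Abf^{N+1}_K$ is a function $[\cdot]_\zeta:K[X]\to[0,+\infty)$ such that
\begin{equation}\label{Axioms}
[c]_\zeta=|c|,\qquad [fg]_\zeta=[f]_\zeta[g]_\zeta,\qquad [f+g]_\zeta\leq\max\{[f]_\zeta,[g]_\zeta\}
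\end{equation}
for $c\in K$ and $f,g\in K[X]$.  The topology is that of pointwise convergence.  Put $\|\zeta\|=\max_i[X_i]_\zeta$.  The space $\Pbf^N_K$ is the topological quotient of $\{\zeta\mid\|\zeta\|>0\}$ in which $\zeta$ and $\xi$ are identified when, for some $t>0$, one has $[f]_\zeta=t^{\deg(f)}[f]_\xi$ for all homogeneous $f$.  Write $\pi$ for the quotient map.  The point of $\PP^N(K)$ with coordinate vector $x$ is identified with the class of $f\mapsto|f(x)|$.

For nonzero homogeneous $f$, set $\lambda_f(\pi(\zeta))=[f]_\zeta/\|\zeta\|^{\deg(f)}$.  Three facts can be read off from the definitions.
\begin{itemize}
	\item[(a)] Each $\lambda_f$ is well defined and continuous, and $0\leq\lambda_f\leq H(f)$.
	\item[(b)] We have $\lambda_f\lambda_g=\lambda_{fg}$, and $\lambda_c=|c|$ for $c\in K^\times$.  Hence the real span $\Acal$ of $\{\lambda_f\mid f\in\Fcal\}$ contains $1$ and is closed under products.
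	\item[(c)] If $\lambda_f(\pi(\zeta))=\lambda_f(\pi(\xi))$ for all $f\in\Fcal$, then $\pi(\zeta)=\pi(\xi)$, as one sees by taking $t=\|\zeta\|/\|\xi\|$.
\end{itemize}

\begin{lem}\label{KeyLem}
The space $\Pbf^N_K$ is compact.  For each continuous $\varphi:\Pbf^N_K\to\RR$ and each $\epsilon>0$, there is a finite list $f_1,\dots,f_m\in\Fcal$, with repetitions allowed, such that
\begin{equation}\label{Key}
|\varphi(z)-\varphi(w)|<\epsilon+\sum_{j=1}^m\big(\lambda_{f_j}(z)-\lambda_{f_j}(w)\big)^2
\end{equation}
for all $z,w\in\Pbf^N_K$.
\end{lem}

\begin{proof}
The set $\Sbf=\{\zeta\mid\|\zeta\|=1\}$ lies in $\prod_{f\in K[X]}[0,H(f)]$, where it is cut out by the closed conditions $(\ref{Axioms})$ and $\|\zeta\|=1$.  It is therefore compact by Tychonoff's theorem.  Any $\zeta$ with $\|\zeta\|>0$ induces an absolute value on the fraction field of the domain $K[X]/\{f\mid[f]_\zeta=0\}$, and $[f]_\zeta=|f(x)|$, where $x=(x_0,\dots,x_N)$ is the image of $X$.  Choose $i$ with $|x_i|=\|\zeta\|$.  Then $f\mapsto|f(x/x_i)|$ is a point of $\Sbf$ in the class of $\zeta$.  So $\Pbf^N_K=\pi(\Sbf)$ is compact.

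For each finite list, the pairs $(z,w)$ satisfying $(\ref{Key})$ form an open subset of $\Pbf^N_K\times\Pbf^N_K$.  Every pair lies in one of these subsets: if $z=w$ any list will do, and if $z\neq w$ we take $f$ with $\lambda_f(z)\neq\lambda_f(w)$, using (c), and repeat it sufficiently often.  Choose a finite subcover and concatenate its lists.
\end{proof}

\subsection{}  The use of Tychonoff's theorem for spaces of seminorms goes back to Berkovich (\cite{Berkovich} Thm.~1.2.1); see also Baker-Rumely (\cite{BakerRumely} Thm.~C.3).  Division by the largest coordinate is the idea of \cite{Petsche} Lemma~3, and (a)--(c) are also observed in \cite{Petsche}.  We do not need the Hausdorff property for either theorem, but it is immediate from (a) and (c).  Quadratic bounds like $(\ref{Key})$ are the standard device in approximation theorems of Korovkin type; see Altomare's survey \cite{Altomare}.

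\section{The Criterion for Weak Convergence}\label{CriterionSect}

\begin{proof}[Proof of Theorem~\ref{Criterion}]
Necessity follows from (a).  For sufficiency, fix a continuous $\varphi$ and $\epsilon>0$, and take $f_1,\dots,f_m$ from Lemma~\ref{KeyLem}.  Let $L=(\lambda_{f_1},\dots,\lambda_{f_m}):\Pbf^N_K\to[0,1]^m$, let $|\cdot|_2$ be the Euclidean norm, and fix a positive integer $n\geq m/\epsilon$.  For $k\in\{0,\dots,n\}^m$, the function
\begin{equation*}
p_k=\prod_{j=1}^m\binom{n}{k_j}\lambda_{f_j}^{k_j}(1-\lambda_{f_j})^{n-k_j}
\end{equation*}
is nonnegative by (a) and lies in $\Acal$ by (b).  The formulas for the total mass and the variance of a binomial distribution give
\begin{equation*}
\sum_kp_k=1,\qquad \sum_kp_k\,|L-k/n|_2^2=\sum_{j=1}^m\frac{\lambda_{f_j}(1-\lambda_{f_j})}{n}\leq\frac{\epsilon}{4}.
\end{equation*}
By compactness, $|L-k/n|_2$ attains its minimum at some point $w_k$.  The triangle inequality then gives $|L(z)-L(w_k)|_2\leq2|L(z)-k/n|_2$ for every $z$.  Put $\psi=\sum_k\varphi(w_k)p_k\in\Acal$.  By $(\ref{Key})$,
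\begin{equation*}
|\varphi-\psi|\leq\sum_kp_k\,|\varphi-\varphi(w_k)|\leq\epsilon+4\sum_kp_k\,|L-k/n|_2^2\leq2\epsilon
\end{equation*}
on all of $\Pbf^N_K$.  The hypothesis and linearity give $\int\psi\,d\mu_\alpha\to\int\psi\,d\mu$.  Hence $\limsup_\alpha|\int\varphi\,d\mu_\alpha-\int\varphi\,d\mu|\leq4\epsilon$, and $\epsilon$ was arbitrary.
\end{proof}

\noindent
{\em Remark.}  The weights $p_k$ and the variance estimate are Bernstein's \cite{Bernstein}.  Sampling $\varphi$ at the nearest points $w_k$ lets us use them directly on $\Pbf^N_K$, without factoring $\varphi$ through $L$ or extending a function to the cube.  In effect this proves the case of the Stone-Weierstrass theorem which Petsche quotes; for the general relation between that theorem and Korovkin's, see \cite{Altomare} $\S$~9.

The density of $\Acal$ cannot be avoided, because Theorem~\ref{Criterion} implies it.  If $\Acal$ were not dense, the Hahn-Banach and Riesz theorems would give a nonzero signed Radon measure annihilating $\Acal$.  Its positive and negative parts would have equal mass, and after rescaling they would contradict the theorem for a constant net.

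\section{Equidistribution at the Gauss Point}\label{GaussSect}

By Gauss's lemma $H$ is multiplicative, so it is a point of $\Abf^{N+1}_K$.  Its class in $\Pbf^N_K$ is the Gauss point $\gamma$, and thus $\lambda_f(\gamma)=1$ for all $f\in\Fcal$.  (In \cite{Petsche}, $\gamma$ is defined by the supremum norm on the unit polydisc over a completed algebraic closure of $K$.  That norm equals $H$, since a nonzero polynomial over an infinite residue field does not vanish identically.)

\begin{cor}\label{GaussCor}
Let $\langle Z_\alpha\rangle$ be a net of nonempty finite multisets in $\Pbf^N_K$, and let $\rho_\alpha(f)$ be the proportion of points $z\in Z_\alpha$ with $\lambda_f(z)<1$.  If $\rho_\alpha(f)\to0$ for every $f\in\Fcal$, then $\langle Z_\alpha\rangle$ is $\delta_\gamma$-equidistributed.
\end{cor}

\begin{proof}
Given $\varphi$ and $\epsilon$, set $w=\gamma$ in $(\ref{Key})$ and average over $z\in Z_\alpha$:
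\begin{equation*}
\bigg|\frac{1}{|Z_\alpha|}\sum_{z\in Z_\alpha}\varphi(z)-\varphi(\gamma)\bigg|\leq\epsilon+\sum_{j=1}^m\rho_\alpha(f_j).
\end{equation*}
The right side tends to $\epsilon$, which was arbitrary.
\end{proof}

\noindent
{\em Remark.}  The condition $\lambda_f(z)<1$ says that $z$ reduces into the hypersurface $\tilde f=0$.  The corollary is thus Petsche's theorem on weakly generic nets (\cite{Petsche} Thm.~9), which he obtains from Theorem~\ref{Criterion}.

\section{The Analogue of Weyl's Theorem}\label{WeylSect}

\subsection{}  A set $E$ of positive integers has density zero if $|E\cap[1,\ell]|/\ell\to0$ as $\ell\to+\infty$.

\begin{prop}\label{PowerSum}
Let $s\geq1$, and let $b_1,\dots,b_s,c_1,\dots,c_s$ be nonzero elements of a field, with $b_i^d\neq b_j^d$ whenever $i\neq j$ and $d\geq1$.  Put $u_n=\sum_{i=1}^sc_ib_i^n$.  Then $E=\{n\geq1\mid u_n=0\}$ has density zero.
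\end{prop}

\begin{proof}
We use induction on $s$.  If $s=1$ then $E$ is empty.  If $s>1$, then for each $d\geq1$ the sequence
\begin{equation*}
u_{n+d}-b_s^du_n=\sum_{i=1}^{s-1}c_i(b_i^d-b_s^d)\,b_i^n
\end{equation*}
is a sum of the same kind with $s-1$ terms.  It vanishes on the set $E_d=\{n\in E\mid n+d\in E\}$, so $E_d$ has density zero.  Once $E_1,\dots,E_D$ are removed from $E$, any two remaining elements differ by more than $D$.  Therefore $\limsup_\ell|E\cap[1,\ell]|/\ell\leq1/D$ for every $D\geq1$.
\end{proof}

\subsection{}  We apply this over $\tilde K$, noting that $\lambda_f(a^n)=|f(1,a_1^n,\dots,a_N^n)|$.

\begin{proof}[Proof of Theorem~\ref{Weyl}]
Suppose that $\tilde a$ is non-degenerate, and let $f\in\Fcal$.  Since $f$ is homogeneous and normalized, $\tilde f(1,X_1,\dots,X_N)=\sum_{i=1}^sc_iM_i$ with $s\geq1$, with $c_i\in\tilde K^\times$, and with distinct monomials $M_i$.  Put $b_i=M_i(\tilde a_1,\dots,\tilde a_N)$.  Non-degeneracy gives $b_i^d\neq b_j^d$ for $i\neq j$ and $d\geq1$.  Now $\lambda_f(a^n)<1$ exactly when $\sum_ic_ib_i^n=0$, and by Proposition~\ref{PowerSum} these $n$ have density zero.  By Corollary~\ref{GaussCor}, the $Z_\ell$ are $\delta_\gamma$-equidistributed.

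Suppose instead that $\tilde a$ is degenerate, so that $b=a_1^{e_1}\cdots a_N^{e_N}$ satisfies $|b-1|<1$ for some integers $e_i$, not all zero.  Write $\prod_i(X_i/X_0)^{e_i}=M/M'$, with $M$ and $M'$ distinct monomials of equal degree, and let $f=M-M'\in\Fcal$.  For every $n\geq1$,
\begin{equation*}
\lambda_f(a^n)=|b^n-1|\leq|b-1|<1=\lambda_f(\gamma).
\end{equation*}
So the averages of $\lambda_f$ over $Z_\ell$ do not tend to $\lambda_f(\gamma)$.
\end{proof}

\subsection{}  The argument in the degenerate case is Petsche's.  In the non-degenerate case he uses Laurent's theorem to show that only finitely many powers of $\tilde a$ lie on a given hypersurface.  We do not reprove that finiteness, and equidistribution does not require it.  In characteristic $p$ it is false: the well-known sequence $(t+1)^n-t^n-1$ in $\FF_p(t)$ vanishes whenever $n$ is a power of $p$.

The statement of Proposition~\ref{PowerSum} is known.  It follows from the Skolem-Mahler-Lech theorem in characteristic zero.  In characteristic $p$ it follows from a result of B\'ezivin \cite{Bezivin}, which uses Szemer\'edi's theorem, or from the much more precise theorem of Derksen \cite{Derksen}.  General density zero theorems for orbits are due to Favre and Gignac (see \cite{Gignac} Thm.~E), Petsche \cite{PetscheOrbits}, and Bell-Ghioca-Tucker \cite{BGT}.  Consequently, although Theorem~\ref{Weyl} is left open in \cite{Petsche} for $N\geq2$ and positive residue characteristic, that case can also be assembled from the literature.

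The closest earlier arguments are in \cite{Derksen} and \cite{BGT}.  Derksen (\cite{Derksen} $\S$~2) uses the operators $u_n\mapsto u_{n+d}-b^du_n$ to exclude what he calls balanced subsets from a zero set.  Bell-Ghioca-Tucker (\cite{BGT} Lemma~2.1 and Prop.~3.1) intersect a set of positive density with one of its translates, and find an infinite arithmetic progression of return times by Noetherian induction.  The shortest earlier route to Theorem~\ref{Weyl} that we know of would combine their result with a Vandermonde argument ruling out such progressions, and then apply Petsche's criterion.  Our proof of Proposition~\ref{PowerSum} joins their use of translates to Derksen's operator, in the manner of van der Corput's differencing.  Because each step removes a term, it needs no Zariski topology, no arithmetic progressions, and no separate nonvanishing argument.

\end{document}
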